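\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\SB}[1]{[\![#1]\!]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\bool}{\mathit{bool}}
\newcommand{\prop}{\mathit{prop}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ACw}{\mathrm{AC}_\omega}
\newcommand{\ACF}{\mathrm{AC}_{\mathrm{FT}}}
\newcommand{\IPF}{\mathrm{IP}_{\mathrm{FT}}}
\newcommand{\rt}{\Vdash_{\mathrm{rt}}}

\title{Extracting Well-Founded Typed Programs from\\ Constructive HOL and IZF Proofs via Sheaf Semantics}
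\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Constable and Moczyd\l owski extract programs from constructive higher-order logic by interpreting it in the set theory IZF. Their extracts operate on terms and proofs of IZF. We show that a proof of $\forall x\in\sigma.\,\exists y\in\tau.\,\phi$ in IZF with Collection, for finite types $\sigma,\tau$ and any formula $\phi$, yields a program in G\"odel's System T with one recursion over a computable well-founded tree. The program is provably correct on all set-theoretic inputs. This determines exactly the functionals of finite type definable in IZF.

The theorem persists when choice and independence of premise at finite types are added, and with countable choice it extends to all types of higher-order logic. It gives a fan rule at every type, and computable bounds from proofs which use weak excluded middle. Markov's principle requires one further construct, unbounded search.
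\end{abstract}

\section{Introduction}

Church's Higher-Order Logic, HOL, is built around the typed $\lambda$ calculus, and its types denote full sets of functions. From a constructive proof that every input has an output one hopes to get a program which fits this setting. It should be typed, it should terminate for a visible reason, and it should be correct for every input which the semantics allows.

Constable and Moczyd\l owski \cite{CM} interpret the constructive core of HOL, called CHOL, in intuitionistic set theory IZF, and reduce extraction to the disjunction, numerical existence and term existence properties of that theory. Their extract from $\forall x:\sigma.\,\exists y:\tau.\,\phi$ is a procedure on syntax: its input is an IZF term together with a proof that the term has type $\sigma$. The types $\sigma$ and $\tau$ may not mention propositions. At function types the procedure uses the term existence property, which fails for IZF with Collection \cite{FS85}.

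More is known about the existence of witnesses. Rathjen \cite{Rat05,Rat08} proves Church's rule for IZF, which settles the case $\sigma=\tau=\nat$. The closest result to ours is due to Frittaion, Nemoto and Rathjen \cite{FNR}, who show that IZF has the choice rule and the existence property at all finite types. Their witnesses come from an untyped partial combinatory algebra, and their theorem gives no termination measure or bound. Uftring \cite{Uft} proves the independence of premise rule for IZF. For higher-order logic itself, Girard \cite{Gir} characterizes the provably total numerical functions, \v{S}\v{c}edrov \cite{Sce} shows that the definable functionals are computable in Kleene's sense, and Forssell, Lumsdaine and Swan \cite{FLS} present Makkai's proof of the rule of countable choice.

We determine which functionals can be extracted from IZF proofs. A \emph{tree program} is a term of G\"odel's System T with one additional recursion, over a computable well-founded tree. It is a finite presentation of an infinite term in the sense of Tait \cite{Tait}. Our main result, Theorem~\ref{main}, says that for finite types $\sigma,\tau$ and any $\phi$,
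\[
\mathrm{IZF}\vdash\forall x\in\SB\sigma.\,\exists y\in\SB\tau.\,\phi(x,y)
\quad\text{implies}\quad
\mathrm{IZF}\vdash\forall x\in\SB\sigma.\,\phi(x,\mathcal P(x))
\]
for a provably well-founded tree program $\mathcal P$, computed from the proof. Moreover:
\begin{itemize}
\item The target language is exact. The definable functionals of finite type are precisely the provably well-founded tree programs (Corollary~\ref{exact}).
\item Proofs may use Collection, dependent choice, and choice and independence of premise at finite types. With countable choice, $\sigma$ and $\tau$ may be any HOL types.
\item Every extract has a majorant in Howard's sense \cite{How}, which computability alone does not imply. We get a fan rule at all types, and computable bounds in the presence of weak excluded middle (Corollary~\ref{bounds}). Kohlenbach \cite{Koh} obtained such bounds for arithmetic in finite types.
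\item Markov's principle may replace independence of premise if programs are given unbounded search, and the search cannot be avoided (Section~\ref{markov}).
\end{itemize}

The proof builds a sheaf model of IZF whose functionals of finite type are the tree programs. Sheaves over a category of definable maps have been used for choice sequences and continuity \cite{HM,EX}, for $\lambda$-definability \cite{FiS} and for realizability \cite{AB}. Van den Berg and Moerdijk \cite{BMd} use sheaves to derive fan and bar induction rules for set theory. To make the trees computable, we work relative to a proposition which, in Rathjen's realizability model, is true but has no realizer. The use of such a proposition is borrowed from gluing arguments, as in \cite{Ste}.

Section~\ref{hol} fixes the logic and the programs. Section~\ref{izf} recalls what we need about IZF. Section~\ref{semantics} constructs the model, and Section~\ref{extraction} uses it for extraction.

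\section{Higher-order logic and programs}\label{hol}

The types of HOL are given by the grammar
\[
\rho ::= \nat \mid \bool \mid \prop \mid \rho\times\rho \mid \rho\to\rho .
\]
A type is \emph{pure}, or \emph{finite}, if it does not contain $\prop$. We put $\SB\nat=\N$, $\SB\bool=2$ and $\SB\prop=P(1)$. Products and arrows denote cartesian products and sets of all functions.

CHOL is HOL without excluded middle and without the choice operator. The semantics of \cite{CM} gives each formula $\phi$ a value $\SB\phi\subseteq1$, with quantifiers interpreted by intersections and unions. We use its soundness theorem: a CHOL proof of a sentence $\phi$ is effectively transformed into an IZF proof of $0\in\SB\phi$.

By \emph{System T} we mean the $\lambda$ calculus over these types with pairs, projections, booleans, conditionals, zero, successor, primitive recursors, and a constant $\bot:\prop$. It has no operation which inspects a proposition. Every type has a default term $0_\rho$, built from $0$, $\mathit{false}$ and $\bot$. We identify closed terms with their set-theoretic values.

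Finite sequences of numbers are identified with their codes, and $\epsilon$ is the empty sequence. For a function $\alpha$ on sequences, let $\alpha_n(s)=\alpha(n^\frown s)$. A \emph{tree} is a function from sequences to $\N$. Its root has the label $\alpha(\epsilon)$, and the label $0$ marks a leaf. The set $\WF$ of \emph{well-founded} trees is the least set which contains $\alpha$ whenever $\alpha(\epsilon)=0$ or all $\alpha_n$ belong to it. For $b:\eta$ and $h:\nat\to(\nat\to\eta)\to\eta$, recursion on $\WF$ defines, in IZF,
\[
\fold(b,h,\alpha)=
\begin{cases}
b & \text{if }\alpha(\epsilon)=0,\\
h\,(\alpha(\epsilon))\,(\lambda n.\,\fold(b,h,\alpha_n)) & \text{otherwise.}
\end{cases}
\]
We write $\{e\}$ for the partial recursive function with index $e$.

\begin{definition}
A \emph{tree program} of type $\rho$ consists of an index $e$ and closed System T terms $t:\eta\to\rho$, $b:\eta$ and $h:\nat\to(\nat\to\eta)\to\eta$. It is \emph{well-founded} if $\{e\}$ is total and belongs to $\WF$. It then denotes $t(\fold(b,h,\{e\}))\in\SB\rho$. It is \emph{pure} if all types in it are pure.
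\end{definition}

\section{IZF}\label{izf}

IZF always includes Collection. We consider countable choice $\ACw$, dependent choice DC for relations on sets, which implies $\ACw$, and the following principles. Here $\rho,\rho'$ are pure, $\phi,\psi$ are any formulas of set theory, and $y$ is not free in $\psi$.
\[
\begin{array}{ll}
\ACF & (\forall x\in\SB\rho.\,\exists y\in\SB{\rho'}.\,\phi(x,y))\to\exists f\in\SB{\rho\to\rho'}.\,\forall x\in\SB\rho.\,\phi(x,f(x))\\[2pt]
\IPF & (\neg\psi\to\exists y\in\SB\rho.\,\phi(y))\to\exists y\in\SB\rho.\,(\neg\psi\to\phi(y))\\[2pt]
\mathrm{MP} & \forall f\in\N\to\N.\,(\neg\neg\exists n.\,f(n)=0)\to\exists n.\,f(n)=0\\[2pt]
\mathrm{WEM} & \forall p\in P(1).\ \neg(0\in p)\lor\neg\neg(0\in p)
\end{array}
\]
A \emph{standard theory} is IZF together with any selection, possibly empty, of $\ACw$, DC and instances of $\ACF$ and $\IPF$. We rely on two known interpretations of IZF in itself.

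\subsection{Sheaf models}

Let a small category with a Grothendieck topology be given. A \emph{name} at an object $U$ is, inductively, a set $a$ of pairs $(f,b)$, where $f:V\to U$ and $b$ is a name at $V$, such that $(f,b)\in a$ implies $(fg,b\cdot g)\in a$. The restriction $a\cdot f$ is $\{(g,b)\mid(fg,b)\in a\}$. Each set $z$ has a constant name $\check z=\{(f,\check w)\mid w\in z,\ f\text{ any arrow into }U\}$.

We have $U\Vdash a\in b$ if $U$ is covered by the arrows $f:V\to U$ such that $V\Vdash a\cdot f=c$ for some $(f,c)\in b$. We have $U\Vdash a=b$ if $V\Vdash c\in b\cdot f$ for all $(f:V\to U,c)\in a$, and symmetrically. Compound formulas have the usual Kripke--Joyal clauses. We identify names which are forced to be equal, and often omit restrictions of parameters.

\begin{fact}[Fourman \cite{Fou}; van den Berg and Moerdijk \cite{BMs}]\label{sheaf}
For each theorem of IZF, IZF proves that it is forced over every small site. Forcing is sound for intuitionistic logic, stable under restriction and local. The elements of a name at $U$ form a small sheaf over $U$. The sets $\N$ and $2$ of the model give the sheaves associated to the constant presheaves $\N$ and $2$. The set $P(1)$ gives the sheaf of closed sieves, by $c\mapsto\{f:V\to U\mid V\Vdash0\in c\cdot f\}$. Products and function sets, with their pairing and application, give products and exponentials of sheaves.
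\end{fact}

\subsection{Realizability with truth}

The universe of Rathjen's model consists of the pairs $a=(a^\circ,a^*)$, where $a^*$ is a set of pairs $(n,b)$ such that $n\in\N$, $b$ is in the universe and $b^\circ\in a^\circ$. Let $\phi^\circ$ result from replacing each parameter $a$ in $\phi$ by $a^\circ$. Realizers are numbers, $dn$ means $\{d\}(n)$, and $d_0,d_1$ are the components of $d$. Conjunction and disjunction have Kleene's clauses. The other clauses we need are:
\[
\begin{array}{lcl}
d\rt\neg\phi &\text{iff}& \neg\phi^\circ\text{ and nothing realizes }\phi,\\
d\rt\phi\to\psi &\text{iff}& \phi^\circ\to\psi^\circ,\text{ and }dn\rt\psi\text{ whenever }n\rt\phi,\\
d\rt\forall x\in a.\,\phi(x) &\text{iff}& \forall x\in a^\circ.\,\phi^\circ(x),\text{ and }dn\rt\phi(b)\text{ for all }(n,b)\in a^*,\\
d\rt\exists x\in a.\,\phi(x) &\text{iff}& d_1\rt\phi(b)\text{ for some }(d_0,b)\in a^*,\\
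d\rt\forall x.\,\phi(x) &\text{iff}& d\rt\phi(b)\text{ for all }b.
\end{array}
\]
The natural numbers are represented by $(\N,\{(n,\underline n)\mid n\in\N\})$, where $\underline n^\circ=n$.

\begin{fact}[Rathjen \cite{Rat05,Rat08}; see {\cite[Section 4]{FNR}}]\label{real}
Let $\T_0$ be IZF with any selection of $\ACw$, DC and MP. From a $\T_0$ proof of a sentence $\phi$ one effectively finds a closed application term $t$ such that $\T_0$ proves that $t$ is defined and $t\rt\phi$. For every $\phi$, IZF proves that $d\rt\phi$ implies $\phi^\circ$.
\end{fact}

When a set variable $u$ is used as a formula, it stands for $\exists w\in u.\,w=w$. For a sentence $\delta$, let $H_\delta(u)$ be the conjunction of $\neg\neg u$, $u\to\delta$, and Church's thesis relative to $u$:
\begin{equation}\tag{CT$_u$}\label{ct}
\forall R.\ \bigl(\forall n.\ u\lor\exists m.\,(n,m)\in R\bigr)\to u\lor\exists e.\,\forall n.\,\exists m.\,\{e\}(n)=m\land(n,m)\in R .
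\end{equation}
Here $e,n,m$ range over $\N$. These hypotheses can be eliminated from proofs.

\begin{lemma}\label{elim}
Suppose $\T_0\vdash\forall u.\,H_\delta(u)\to\forall z.\,(u\lor\exists e\in\N.\,\chi(e,z,u))$. Then one effectively finds a closed application term $t$ such that $\T_0+\delta$ proves that $t$ is defined and $\forall z.\,\chi(t,z,1)$.
\end{lemma}
\begin{proof}
Work in $\T_0+\delta$ and take $u=(1,\emptyset)$. The formula $u$ has no realizer, while $u^\circ$ is true. Hence every number realizes $\neg\neg u$ and $u\to\delta$.

Consider \eqref{ct}. The truth part of the implication holds because $u^\circ$ does. Let $d$ realize the premise. For each $n$, the number $dn$ realizes the disjunction, necessarily through its second disjunct. So it provides a number $m_n$ and a realizer of $(\underline n,\underline{m_n})\in R$. An index $e$ of $n\mapsto m_n$ is computed from $d$. The formula $\{e\}(n)=m$ has the form $\exists c\in\N.\,K(e,n,m,c)$, where IZF proves $K\lor\neg K$ for all numbers. Applied to numbers for which $K$ is true, a realizer of this theorem must return a realizer of $K$, since realized formulas are true. Searching for $c$, we thus compute a realizer of $\{\underline e\}(\underline n)=\underline{m_n}$. This realizes the conclusion, independently of $R$. The truth part of $\forall n$ holds because each instance is realized.

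So $H_\delta(u)$ has a fixed realizer. By Fact~\ref{real}, one application term realizes $u\lor\exists e\in\N.\,\chi(e,(z,\emptyset),u)$ for all sets $z$. It selects the second disjunct. Let $t$ be its witness component. Then $\chi(t,z,1)$ holds, again because realized formulas are true.
\end{proof}

\section{Semantics}\label{semantics}

\subsection{Set theory}

Fix a finite set $\Theta$ of types which contains $\nat$ and $\bool$ and is closed under subexpressions. Let $\delta$ be the conjunction of the universal closures of finitely many instances of $\ACF$ and $\IPF$ whose displayed types are in $\Theta$. Let $\T_0$ be IZF, possibly with $\ACw$ or DC. If $\prop\in\Theta$, we require that $\T_0$ proves $\ACw$.

\emph{Throughout this section we work in $\T_0$ and assume $H_\delta(u)$.} When our goal follows from $u$, a hypothesis $u\lor\theta$ can be used as if it were $\theta$. We then say that we \emph{disregard $u$}. Taking $R=\{(n,m)\mid\theta(n)\}$ in \eqref{ct} gives
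\begin{equation}\label{shift}
(\forall n.\ u\lor\theta(n))\to u\lor\forall n.\,\theta(n).
\end{equation}

\subsection{The definition of the semantics}

Let $D$ be the type $\nat\to\prod_{\rho\in\Theta}\rho$. Interleaving of sequences gives a pairing $\langle\cdot,\cdot\rangle:D\times D\to D$ with projections $\pi_0,\pi_1$. For $\rho\in\Theta$, padding with default values gives $\inn_\rho:\rho\to D$ and $\out_\rho:D\to\rho$ such that $\out_\rho\circ\inn_\rho$ is the identity. All these are System T terms. We write $f^\rho$ for $\out_\rho\circ f$, and $j$ for a primitive recursive bijection $\N^2\to\N$.

We use finitely many \emph{operations}. Each takes a sequence $f_0,f_1,\ldots$ in $\SB{D\to D}$ and returns the function which sends $x$ to one of the following:
\begin{itemize}
\item[(O1)] $\pi_0x$, \ $\pi_1x$, \ $f_0(f_1x)$, \ or $\langle f_0x,f_1x\rangle$.
\item[(O2)] $\inn(v)$, where $v$ is one of
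\begin{gather*}
0,\quad \mathit{false},\quad \mathit{true},\quad f_0^\rho x,\quad f_0^\nat x+1,\quad j(f_0^\nat x,f_1^\nat x),\quad \text{if }f_0^\bool x\text{ then }1\text{ else }0,\\
(f_0^\rho x,f_1^{\rho'}x),\quad \text{a component of }f_0^{\rho\times\rho'}x,\quad (f_0^{\rho\to\rho'}x)(f_1^\rho x),\quad \lambda w.\,f_0^{\rho'}\langle x,\inn_\rho w\rangle,
\end{gather*}
and the displayed types and the type of $v$ are in $\Theta$.
\item[(O3)] $f_{n+1}x$, where $n=f_0^\nat x$.
\item[(O4)] $\inn_\prop(px)$, where $p\in\SB{D\to\prop}$ is an extra argument. This operation is present only if $\prop\in\Theta$.
\end{itemize}
Number the operations from $1$, and let all remaining labels stand for the operation which returns the identity. Put $\gamma=\nat\to D\to\prop$. An element $g$ of $\SB\gamma$ attaches a predicate to each node of a tree. For $\alpha\in\WF$, define $|\alpha|_g\in\SB{D\to D}$ as follows. If $\alpha(\epsilon)=0$, it is the identity. Otherwise it is operation number $\alpha(\epsilon)$ applied to the sequence $(|\alpha_n|_{g_n})_n$, with $p=g(\epsilon)$. Thus
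\begin{equation}\label{interp}
|\alpha|_g=\fold(b_\Theta,h_\Theta,\alpha)(g)
\end{equation}
for System T terms $b_\Theta,h_\Theta$. If $\prop\notin\Theta$, the argument $g$ is omitted everywhere, and these terms are pure.

Let $W$ be the set of all $|\alpha|_g$ with $\alpha$ recursive and well-founded. It contains the identity and is closed under (O1), (O2) and (O4), since unused arguments can be filled with leaves.

The objects of our category are all the subsets $U$ of $\SB D$. A function $U\to V$ is an \emph{arrow} if $u$ holds or the function is the restriction of a member of $W$. Inclusions are arrows, and $\iota_x$ denotes the inclusion of $\{x\}$. For $\rho\in\Theta$ we have the presheaf
\[
A_\rho(U)=\{a:U\to\SB\rho\ \mid\ u\lor\exists f\in W.\ a=f^\rho|_U\}.
\]
The \emph{fibres} of $k\in A_\nat(U)$ are the sets $U_n=\{x\in U\mid k(x)=n\}$.

\begin{definition}
A sieve $S$ on $U$ \emph{covers} if it contains $\iota_x$ for all $x\in U$, and either $u$ holds or there is $k\in A_\nat(U)$ each of whose fibres is empty or has its inclusion in $S$.
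\end{definition}

The last alternative by itself implies the condition on the $\iota_x$. In particular, the fibres of any $k\in A_\nat(U)$ generate a covering sieve, and the empty sieve covers the empty set.

\subsection{The properties of the semantics}

The first lemma is the source of the infinite branching in our programs.

\begin{lemma}[Selection]\label{select}
Let $k\in A_\nat(U)$ have fibres $U_n$, and let $X_n\subseteq A_\rho(U_n)$ for $n\in\N$. Suppose that for each $n$, either $u$ holds or $X_n$ is inhabited. Then either $u$ holds or there is $a\in A_\rho(U)$ with $a|_{U_n}\in X_n$ for all $n$.
\end{lemma}
\begin{proof}
Disregarding $u$, let $k$ be given by a recursive tree $\beta\in\WF$. For each $n$, either $u$ holds or there is $m$ such that $\{m\}\in\WF$ and the restriction of $(|\{m\}|_g)^\rho$ to $U_n$ is in $X_n$ for some $g$. By \eqref{ct}, disregarding $u$ again, such indices $m_n$ are given by a recursive function. If $\prop\in\Theta$, choose the corresponding $g$'s by $\ACw$. The tree with (O3) at the root and subtrees $\beta,\{m_0\},\{m_1\},\ldots$ is recursive and well-founded. With the chosen predicates attached to the subtrees, it defines the required $a$.
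\end{proof}

\begin{lemma}
The covering sieves form a Grothendieck topology, and each $A_\rho$ is a sheaf.
\end{lemma}
\begin{proof}
The maximal sieve covers, with $k$ constant. Let $S$ cover $U$ and let $f:V\to U$. The pullback $f^*S$ contains each $\iota_y$, because $f\iota_y$ factors through $\iota_{f(y)}$. If $k$ witnesses that $S$ covers, then $k\circ f$ does so for $f^*S$.

For transitivity, let $R$ be a sieve on $U$ such that $f^*R$ covers for all $f\in S$. Taking $f=\iota_x$ gives $\iota_x\in R$. Now we may disregard $u$ and take $k$ for $S$. Let $X_n$ be the set of those $l\in A_\nat(U_n)$ each of whose fibres is empty or has its inclusion in $R$. If $U_n$ is empty, then $X_n$ contains the empty function. If its inclusion is in $S$, then $u$ holds or $X_n$ is inhabited. Lemma~\ref{select} gives $l\in A_\nat(U)$ with all $l|_{U_n}\in X_n$, and $x\mapsto j(k(x),l(x))$ witnesses that $R$ covers.

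Let $(a_f)_{f\in S}$ be a matching family in $A_\rho$. An amalgamation must be the function $a(x)=a_{\iota_x}(x)$. As $f\iota_y$ factors through $\iota_{f(y)}$, we have $a_f=a\circ f$ for $f\in S$. To show $a\in A_\rho(U)$, disregard $u$ and take $k$ for $S$. Each $a|_{U_n}$ is in $A_\rho(U_n)$, so Lemma~\ref{select} applies with $X_n=\{a|_{U_n}\}$.
\end{proof}

Let $U\otimes\rho=\{\langle x,\inn_\rho w\rangle\mid x\in U,\ w\in\SB\rho\}$. It carries the arrow $\pi_0:U\otimes\rho\to U$ and the \emph{generic element} $q=\out_\rho\circ\pi_1\in A_\rho(U\otimes\rho)$. For $f:V\to U$ and $a\in A_\rho(V)$ there is a unique arrow $h:V\to U\otimes\rho$ such that
\begin{equation}\label{generic}
\pi_0\circ h=f\quad\text{and}\quad q\circ h=a,
\end{equation}
namely $y\mapsto\langle f(y),\inn_\rho(a(y))\rangle$.

\begin{lemma}\label{structure}
The sheaves $A_\nat$ and $A_\bool$ are associated to the constant presheaves $\N$ and $2$. For types in $\Theta$, pointwise pairing and application make $A_{\rho\times\rho'}$ the product $A_\rho\times A_{\rho'}$ and $A_{\rho\to\rho'}$ the exponential $A_{\rho'}^{A_\rho}$. If $\prop\in\Theta$, then $A_\prop(U)$ contains all functions $U\to P(1)$.
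\end{lemma}
\begin{proof}
Constant functions are in $A_\nat(U)$ by (O2) and induction. Every element of $A_\nat(U)$ is constant on its fibres, which cover. If two different constants agree on $U$, then $U$ is empty and the empty sieve covers it. So the map from the constant presheaf is locally surjective and locally injective. The same argument works for $\bool$, and the claim for products is immediate from (O2).

By \eqref{generic} and the Yoneda lemma, the exponential has the value $A_{\rho'}(U\otimes\rho)$ at $U$. Under this identification, pointwise application sends $a\in A_{\rho\to\rho'}(U)$ to the function $\langle x,\inn_\rho w\rangle\mapsto a(x)(w)$. This map is injective, as $w$ ranges over all of $\SB\rho$. It is surjective by currying, which is trivially allowed if $u$ holds and is the last operation of (O2) for members of $W$.

Finally, $a:U\to P(1)$ extends to $\SB D$ by $x\mapsto\{0\mid x\in U\land0\in a(x)\}$, so (O4) applies.
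\end{proof}

We now compare forcing with truth. The \emph{value} of a name $a$ at $U$ in a point $x\in U$ is defined recursively by $a[x]=\{b[x]\mid(\iota_x,b)\in a\}$. Note that $\check z[x]=z$.

\begin{lemma}\label{truth}
Suppose $u$ holds. Then $(a\cdot f)[y]=a[f(y)]$, and $U\Vdash\phi(\vec a)$ iff $\phi(\vec a[x])$ for all $x\in U$.
\end{lemma}
\begin{proof}
Now every function is an arrow, and a sieve covers iff it contains all $\iota_x$. Let $x=f(y)$. Then $f\iota_y=\iota_xi$ for the isomorphism $i:\{y\}\to\{x\}$. Restriction along $i$ and $i^{-1}$ matches the pairs $(\iota_x,b)\in a$ with the pairs $(\iota_y,b\cdot i)\in a\cdot f$. The first claim follows by induction on $a$. It implies $a[x]=\{c[y]\mid(f,c)\in a,\ f(y)=x\}$.

The atomic cases of the second claim follow by simultaneous induction on names. Indeed, the clause for $a\in b$ now says that for each $x$ there is $(\iota_x,c)\in b$ with $a[x]=c[x]$. The clause for $a=b$ says that $a[x]$ and $b[x]$ always have the same elements. We continue by induction on $\phi$. Conjunction is immediate. The clauses for $\bot$, $\lor$ and $\exists$ ask for a covering sieve, so they are checked on singletons. For $\to$ and $\forall$, one direction follows by restricting to singletons and the other from the first claim. For both quantifiers we use that every set is the value of a constant name.
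\end{proof}

For negations the assumption $u$ is not needed.

\begin{lemma}\label{neg}
For $f:V\to U$, we have $V\Vdash\neg\psi(\vec a\cdot f)$ iff $\neg\psi(\vec a[f(y)])$ for all $y\in V$.
\end{lemma}
\begin{proof}
Assume the left side and let $y\in V$. By Lemma~\ref{truth}, $\psi(\vec a[f(y)])$ implies $\neg u$, contrary to $\neg\neg u$. Assume the right side, and suppose $\psi$ is forced along an arrow $V'\to V$. By Lemma~\ref{truth}, any point of $V'$ gives $\neg u$. So $V'$ is empty and forces $\bot$.
\end{proof}

Let $M_\rho$ be the sheaf of elements of the set $\SB\rho$ of the model.

\begin{lemma}\label{types}
For $\rho\in\Theta$ there are natural maps $s:A_\rho\to M_\rho$ and $r:M_\rho\to A_\rho$ such that:
\begin{enumerate}
\item At pure types they are mutually inverse and preserve numerals, pairing and application.
\item If $u$ holds, then $s(a)[x]=a(x)$ and $r(c)(x)=c[x]$.
\end{enumerate}
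\end{lemma}
\begin{proof}
By induction on $\rho$, using Fact~\ref{sheaf} and Lemma~\ref{structure}.
\begin{itemize}
\item $\nat$ and $\bool$. Take the canonical isomorphisms. If $a(x)=n$, then $\{x\}\Vdash s(a)=\check n$, which gives (2).

\item Products. Take the maps componentwise.

\item $\prop$. Identify elements of $M_\prop$ with closed sieves. Let $s(a)$ consist of the arrows $f$ such that $0\in a(x)$ for all $x$ in the image of $f$. This sieve is closed, since covers contain all singletons, and $s$ is natural. Put
\[
r(c)(x)=\{0\mid x\text{ is in the image of some }f\in c\}.
\]
For naturality, let $h:V\to U$ and $y\in V$. Clearly $r(h^*c)(y)\subseteq r(c)(h(y))$. Conversely, let $h(y)=f(w)$ with $f\in c$. On the object $\{\langle y,w\rangle\}$ we have $h\pi_0=f\pi_1\in c$. So $\pi_0\in h^*c$, and $y$ is in its image. If $u$ holds, Lemma~\ref{truth} says that $f\in c$ iff $0\in c[x]$ for all $x$ in the image of $f$. This gives (2).

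\item $\rho\to\rho'$. Both sheaves are exponentials, so we can define $s$ and $r$ by the equations
\[
s(a)(c')=s(a(r(c'))),\qquad r(c)(a')=r(c(s(a')))
\]
at all stages. Then (1) is inherited. Suppose $u$ holds and let $w\in\SB\rho$. The constant function $a'$ with value $w$ is in $A_\rho(U)$. Put $c'=s(a')$, so that $c'[x]=w=r(c')(x)$. By Lemma~\ref{truth}, $s(a)[x]$ and $c[x]$ belong to $\SB{\rho\to\rho'}$, and taking values commutes with application. The two equations and the inductive hypothesis give $s(a)[x](w)=a(x)(w)$ and $r(c)(x)(w)=c[x](w)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Witnesses]\label{witness}
Suppose $U\Vdash\exists y\in B.\,\phi(y,\vec b)$.
\begin{enumerate}
\item If $B$ is $\SB\rho$ with $\rho\in\Theta$, then $u$ holds or there is $a\in A_\rho(U)$ such that $u$ implies $\phi(a(x),\vec b[x])$ for all $x\in U$.
\item If moreover $\rho$ is pure, then $u$ holds or $U\Vdash\phi(s(a),\vec b)$ for some $a\in A_\rho(U)$.
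\item For any name $B$, if $\ACw$ holds, then $u$ holds or $U\Vdash c\in B\land\phi(c,\vec b)$ for some name $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Disregarding $u$, there is $k\in A_\nat(U)$ such that for each fibre $U_n$ some name $c$ satisfies $U_n\Vdash c\in B\land\phi(c,\vec b)$. This includes the empty fibres, which force everything.

For (1), let $X_n$ be the set of elements of $A_\rho(U_n)$ with the stated property on $U_n$. It contains $r(c)$ by Lemmas~\ref{truth} and~\ref{types}, and Lemma~\ref{select} applies. For (2), do the same with $X_n=\{a\mid U_n\Vdash\phi(s(a),\vec b)\}$, and use that forcing is local. For (3), choose one $c$ for each $n$. These are compatible, since an arrow which factors through two different fibres has empty domain. Their amalgamation is the required name.
\end{proof}

\subsection{Soundness}

\begin{thm}[Soundness]\label{sound}
Every theorem of $\T_0+\delta$ is forced at every object.
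\end{thm}
\begin{proof}
By Fact~\ref{sheaf}, only the additional axioms need attention. For each of them we assume that some $U$ forces the premise, with arbitrary parameters, and show that $U$ forces the conclusion. If $u$ holds, the axiom is true, so it is forced by Lemma~\ref{truth}. We may therefore disregard $u$.
\begin{itemize}
\item ($\ACF$) We have $U\otimes\rho\Vdash\exists y\in\SB{\rho'}.\,\phi(s(q),y)$. Lemma~\ref{witness}(2) gives a witness in $A_{\rho'}(U\otimes\rho)$, which we curry to $a\in A_{\rho\to\rho'}(U)$. Thus $U\otimes\rho\Vdash\phi(s(q),s(a)(s(q)))$. By \eqref{generic} and Lemma~\ref{types}(1), every element of $M_\rho$ at a stage over $U$ is a restriction of $s(q)$. So $U\Vdash\forall x\in\SB\rho.\,\phi(x,s(a)(x))$.

\item ($\IPF$) Let $\vec b$ be the parameters and put $U'=\{x\in U\mid\neg\psi(\vec b[x])\}$. By Lemma~\ref{neg}, an arrow into $U$ forces $\neg\psi$ iff it factors through $U'$. Hence $U'\Vdash\phi(s(a))$ for some $a\in A_\rho(U')$, by Lemma~\ref{witness}(2). Disregarding $u$, we have $a=f^\rho|_{U'}$ with $f\in W$. Since $f$ is total, $a'=f^\rho|_U$ is defined, and $U\Vdash\neg\psi\to\phi(s(a'))$.

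\item ($\ACw$) By Collection, we may take the premise to be $\forall n\in\N.\,\exists y\in B.\,\phi(n,y)$. Lemma~\ref{witness}(3), \eqref{shift} and $\ACw$ give a sequence $(c_n)$ with $U\Vdash c_n\in B\land\phi(\check n,c_n)$. As $M_\nat$ is associated to the constant presheaf, this sequence defines a function from $\N$ to $B$ in the model. It is a choice function, since every element of $M_\nat$ is locally a numeral.

\item (DC) Let $U\Vdash\forall x\in B.\,\exists y\in B.\,\phi(x,y)$, and let $X$ be the set of elements of $B$ at $U$. On the disjoint union $X+u$, relate $c\in X$ to $c'\in X$ if $U\Vdash\phi(c,c')$, and relate everything to each element of the summand $u$. This relation is total by Lemma~\ref{witness}(3). DC gives a chain starting from any given element of $X$. By \eqref{shift}, disregarding $u$, the whole chain lies in $X$. We conclude as for $\ACw$.\qedhere
\end{itemize}
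\end{proof}

\section{Extraction}\label{extraction}

We now drop the assumption $H_\delta(u)$ and return to the metatheory.

\subsection{IZF extraction}

\begin{thm}[Extraction]\label{main}
Let $\T$ be a standard theory, let $\phi,\psi$ be any formulas with the free variables shown, and suppose
\[
\T\vdash\forall z.\,\forall x\in\SB\sigma.\ \neg\psi(x,z)\to\exists y\in\SB\tau.\,\phi(x,y,z).
\]
\begin{enumerate}
\item If $\sigma$ and $\tau$ are pure, one effectively finds a pure tree program $\mathcal P:\sigma\to\tau$ such that $\T$ proves that $\mathcal P$ is well-founded and
\[
\forall z.\,\forall x\in\SB\sigma.\ \neg\psi(x,z)\to\phi(x,\mathcal P(x),z).
\]
\item If $\sigma,\tau$ are any HOL types and $\T$ includes $\ACw$, one effectively finds a type $\gamma=\nat\to D\to\prop$ and a tree program $\mathcal P:\gamma\to\sigma\to\tau$ such that $\T$ proves that $\mathcal P$ is well-founded and
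\[
\forall z.\,\exists g\in\SB\gamma.\,\forall x\in\SB\sigma.\ \neg\psi(x,z)\to\phi(x,\mathcal P(g)(x),z).
\]
\end{enumerate}
\end{thm}

The argument $g$ in (2) supplies the predicates which the program returns or passes to its input. The program itself has no way to inspect them.

\begin{proof}
Let $\delta$ collect the instances of $\ACF$ and $\IPF$ used in the proof, and let $\T_0$ be $\T$ without these two schemas. Let $\Theta$ be generated by $\nat$, $\bool$, $\sigma$, $\tau$ and the displayed types of these instances. In case (1), $\prop\notin\Theta$, and $g$ is to be omitted below. Put
\[
\mathcal P_e(g)(x)=\out_\tau\bigl(|\{e\}|_g(\inn_\sigma x)\bigr).
\]
By \eqref{interp}, this is a tree program with index $e$.

Work in $\T_0$, assume $H_\delta(u)$ and fix $z$. Let $U=\{\inn_\sigma x\mid x\in\SB\sigma\land\neg\psi(x,z)\}$ and $c=s(\out_\sigma|_U)$. If $u$ holds, then $c[\inn_\sigma x]=x$ for all $\inn_\sigma x\in U$, by Lemma~\ref{types}(2). Since $\neg\neg u$, we get $\neg\psi(c[w],z)$ for all $w\in U$. So $U\Vdash\neg\psi(c,\check z)$ by Lemma~\ref{neg}, and Theorem~\ref{sound} gives
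\[
U\Vdash\exists y\in\SB\tau.\,\phi(c,y,\check z).
\]
Apply Lemma~\ref{witness}(1) and unfold the definition of $A_\tau(U)$. The result is $u\lor\exists e\in\N.\,\chi(e,z,u)$, where $\chi(e,z,u)$ is
\[
\{e\}\in\WF\ \land\ \exists g\in\SB\gamma.\ \bigl(u\to\forall x\in\SB\sigma.\ \neg\psi(x,z)\to\phi(x,\mathcal P_e(g)(x),z)\bigr).
\]
This $\T_0$ proof is obtained effectively from the given one. Lemma~\ref{elim} yields a term $t$ such that $\T$ proves that $t$ is defined and $\forall z.\,\chi(t,z,1)$. In $\chi(t,z,1)$ the premise $u$ has become true. Let $e$ be the index of the algorithm which, on input $n$, evaluates $t$ and then computes $\{t\}(n)$. Then $\T\vdash\{e\}=\{t\}$, and $\mathcal P_e$ is the required program.
\end{proof}

A formula $\theta(F)$ \emph{defines a functional of type $\rho$ in $\T$} if $\T\vdash\exists!F\in\SB\rho.\,\theta(F)$.

\begin{corollary}\label{exact}
Let $\T$ be a standard theory and $\rho$ a pure type. Up to provable equality, the functionals of type $\rho$ definable in $\T$ are exactly the denotations of the pure tree programs which $\T$ proves to be well-founded.
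\end{corollary}
\begin{proof}
Given $\theta$, apply Theorem~\ref{main}(1) with a dummy input of type $\nat$, and apply the program to $0$. Conversely, the denotation of a provably well-founded program is defined by the recursion equation for $\fold$.
\end{proof}

\subsection{HOL extraction}

\begin{corollary}
Suppose CHOL proves the sentence $\forall x:\sigma.\,\exists y:\tau.\,\phi$, where $\phi$ is any formula. If $\sigma,\tau$ are pure, one effectively finds a pure tree program $\mathcal P$ such that IZF proves that $\mathcal P$ is well-founded and $0\in\SB\phi_{[x:=a,\,y:=\mathcal P(a)]}$ for all $a\in\SB\sigma$. For arbitrary types the same holds in $\mathrm{IZF}+\ACw$, with a predicate argument as in Theorem~\ref{main}(2).
\end{corollary}
\begin{proof}
The soundness theorem of \cite{CM} gives $\mathrm{IZF}\vdash\forall a\in\SB\sigma.\,\exists b\in\SB\tau.\,0\in\SB\phi_{[x:=a,\,y:=b]}$. Apply Theorem~\ref{main} with $\psi\equiv\bot$.
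\end{proof}

The same proof allows any further axioms whose interpretations are provable in a standard theory $\T$, with correctness then proved in $\T$. Examples are propositional extensionality, unique choice, and choice at pure types.

\subsection{Bounds}

Following Howard \cite{How}, we define when $a^*$ \emph{majorizes} $a$, written $a^*\succeq a$. At $\nat$ this is $\geq$. At $\bool$ and $\prop$ it always holds. At products it is componentwise. At function types, $F^*\succeq F$ means that $a^*\succeq a$ implies $F^*(a^*)\succeq F(a)$.

Define $\max$ as usual at $\nat$, as the first argument at $\bool$ and $\prop$, and componentwise and pointwise at other types. By induction on types, a maximum majorizes whatever one of its arguments does. Howard's theorem says that every closed System T term is provably majorized by a closed term, found effectively. It covers our version of the calculus, since the conditional is majorized by the maximum of its branches, and pairing, projections and the ground constants majorize themselves.

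\begin{lemma}\label{maj}
For every tree program $\mathcal P$ there is a tree program $\mathcal P^*$ with the same index such that IZF proves: if $\mathcal P$ is well-founded, then $\mathcal P^*\succeq\mathcal P$.
\end{lemma}
\begin{proof}
Let $t^*,b^*,h^*$ majorize the terms of $\mathcal P$, and put $h'=\lambda l.\,\lambda F.\,h^*\,l\,(\lambda n.\max_{i\leq n}F(i))$. If $F^*(n)\succeq F(n)$ for all $n$, then $\lambda n.\max_{i\leq n}F^*(i)$ majorizes $F$. Hence $\fold(b^*,h',\alpha)\succeq\fold(b,h,\alpha)$, by induction on $\alpha\in\WF$. Take the terms $t^*,b^*,h'$.
\end{proof}

\begin{corollary}\label{bounds}
Let $\T$ be a standard theory and $\sigma$ a pure type. Suppose
\[
\T\vdash\forall z.\,\forall x\in\SB\sigma.\ \neg\psi(x,z)\to\exists n\in\N.\,\phi(x,n,z).
\]
Then one effectively finds a provably well-founded tree program $\mathcal B:\sigma\to\nat$ such that
\[
\T\vdash\forall z.\,\forall x^*,x\in\SB\sigma.\ x^*\succeq x\land\neg\psi(x,z)\to\exists n\leq\mathcal B(x^*).\,\phi(x,n,z).
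\]
If $\T$ includes $\ACw$, this holds for every HOL type $\sigma$, and also with $\T+\mathrm{WEM}$ in place of $\T$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} and Lemma~\ref{maj}. In case (1) take $\mathcal B=\mathcal P^*$. In case (2) take $\mathcal B=\mathcal P^*(0_\gamma)$, as $0_\gamma$ majorizes every $g$.

For $d\in\SB{\prop\to\bool}$, let $\theta(d)$ be $\forall p\in P(1).\,(d(p)=1\leftrightarrow0\notin p)$. In IZF, $\theta(d)$ is equivalent to its double negation, and WEM is equivalent to $\exists d.\,\theta(d)$. So a proof in $\T+\mathrm{WEM}$ gives a proof in $\T$ with the input $(d,x)$ and the premise $\neg\neg(\theta(d)\land\neg\psi(x,z))$. Let $\mathcal B'$ be the bound for this proof. The default element majorizes every $d$, so $\mathcal B(x^*)=\mathcal B'(0_{\prop\to\bool},x^*)$ works.
\end{proof}

One element majorizes all of $\SB{\rho\to\bool}$. So these theories obey the \emph{fan rule} at every type $\rho$ allowed in the corollary:
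\[
\frac{\forall x\in\SB\rho\to2.\ \exists n\in\N.\ \phi(x,n)}{\exists m\in\N.\ \forall x\in\SB\rho\to2.\ \exists n\leq m.\ \phi(x,n)}
\]
The familiar fan rule is the case $\rho=\nat$.

\subsection{Markov's principle}\label{markov}

The first example below is a form of Howard's \cite{How}. Its witness is computed by a simple search, which shows that Theorem~\ref{main} says more than that witnesses are computable.

\begin{proposition}
If ZF is consistent, Theorem~\ref{main} fails for $\mathrm{IZF}+\mathrm{MP}$. The theory $\mathrm{IZF}+\mathrm{MP}+\IPF$ proves a sentence $\forall e\in\N.\,\exists n\in\N.\,\phi$ which has no computable witnessing function.
\end{proposition}
\begin{proof}
Let $o$ be the zero sequence. For $F\in(\N\to2)\to2$ and $f\in\N\to2$, Extensionality and MP give $F(f)\neq F(o)\to\exists n.\,f(n)=1$. One element majorizes all pairs $(F,f)$. By Lemma~\ref{maj}, a well-founded tree program for $n$ is therefore bounded by some $m$. It fails when $f$ is the characteristic function of $\{m+1\}$ and $F$ is evaluation at $m+1$. This refutation is carried out in IZF.

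For the second claim, let $K(e,n)$ say that machine $e$ halts within $n$ steps. MP and $\IPF$ give $\forall e.\,\exists n.\,((\neg\neg\exists m.\,K(e,m))\to K(e,n))$. A witnessing function decides the halting problem.
\end{proof}

Without $\IPF$, search is all that has to be added. Let $\Theta$ consist of pure types and contain $\nat\to\nat$. We let the operations act on partial functions from $\SB D$ to $\SB D$. The result is defined at $x$ when all values mentioned in its definition are. For abstraction this means all $w\in\SB\rho$, and for (O3) only $f_0x$ and the selected branch. We add the operation
\begin{itemize}
\item[(O5)] $\inn_\nat(n)$ for the least $n$ such that $(f_0^{\nat\to\nat}x)(n)=0$, defined when there is such an $n$.
\end{itemize}
Each $\alpha\in\WF$ now denotes a partial function $\|\alpha\|$.

\begin{thm}
Let $\T$ be $\mathrm{IZF}+\mathrm{MP}$ with any selection of $\ACw$, DC and instances of $\ACF$. From a proof as in Theorem~\ref{main}, with $\sigma,\tau$ pure, one effectively finds $\Theta$ and a recursive tree $\alpha$ such that $\T$ proves the following: $\alpha\in\WF$, and for all $z$ and $x\in\SB\sigma$ with $\neg\psi(x,z)$, the value $y=\out_\tau(\|\alpha\|(\inn_\sigma x))$ is defined and satisfies $\phi(x,y,z)$.
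\end{thm}
\begin{proof}
Include MP in $\T_0$, as Fact~\ref{real} permits. Let $W$ consist of the partial functions $\|\alpha\|$ for recursive $\alpha\in\WF$. Whenever a member of $W$ is restricted to an object, require it to be defined on that object. The tree built in Lemma~\ref{select} gives a function defined on $U$, since the $n$-th branch is used only on $U_n$. The abstraction in Lemma~\ref{structure} is defined on $U$, since its body is defined on $U\otimes\rho$. The remaining arguments are unchanged, except the one for $\IPF$, which is no longer needed.

It remains to force MP. Let $a\in A_{\nat\to\nat}(U)$ and $U\Vdash\neg\neg\exists n.\,s(a)(n)=0$. For $x\in U$, Lemmas~\ref{truth} and~\ref{types} show that $u$ implies $\neg\neg\exists n.\,a(x)(n)=0$. By $\neg\neg u$ and MP, $a(x)$ has a least zero $k(x)$. By (O5), $k\in A_\nat(U)$. Then $U\Vdash s(a)(s(k))=0$ by Lemma~\ref{types}(1). Now the proof of Theorem~\ref{main} applies.
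\end{proof}

\subsection{Implementation issues}

A tree program can be run in a typed call-by-name language such as PCF. We read the equation for $\fold$ as a recursive definition, and treat $\prop$ as a ground type without eliminators. Say that a closed term \emph{represents} a value of type $\nat$ or $\bool$ if it evaluates to it, let this relation be total at $\prop$, and extend it to pairs and functions as a logical relation. It is closed under head expansion. So System T terms represent their values, and by induction on $\WF$ so does every well-founded tree program. In particular, the bounds of Corollary~\ref{bounds} are computable, even for proofs which use WEM.

The terms $t,b,h$ in Theorem~\ref{main} depend only on $\sigma$, $\tau$ and $\Theta$. They form a fixed interpreter, and the proof contributes only the tree. No set-theoretic terms or proofs are manipulated at run time. We make no claim about efficiency.

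\section{Conclusion}

Proofs in IZF, and hence in constructive HOL, yield typed programs which terminate by a single well-founded recursion and are correct on the full set-theoretic type structure. At finite types no smaller class of functionals suffices for IZF. Power Set, Separation and Collection affect the extracted programs only through the trees which they prove to be well-founded.

Two limits of the result remain. For types containing $\prop$ we use countable choice to collect predicates, and we have not shown that it can be omitted. Also, well-foundedness and correctness are proved in set theory. So Corollary~\ref{exact} is exact for IZF and its standard extensions, while for CHOL it gives an upper bound on the definable functionals.

\end{document}
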